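# Selecting a Saddle Point at Nearly the Cost of Finding One: Optimal Stochastic Complexity by Adaptive Perturbation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of selecting, among the saddle points of a smooth convex–concave function, one that minimizes a second convex function or solves a second monotone variational inequality. Existing methods add a small multiple of the selection operator to the saddle operator. To reach accuracy $\epsilon$ at both levels, they need $\mathcal O(\epsilon^{-2})$ exact or $\mathcal O(\epsilon^{-4})$ stochastic oracle calls, the square of the cost of finding an arbitrary saddle point. We show that the squaring can be avoided. We perturb each player against an unperturbed opponent, run stochastic extragradient on the resulting problem, and choose the perturbation level from the observed primal–dual gap.

Under a bounded-variance oracle, the method succeeds with probability $1-p$ after $\mathcal O(\epsilon^{-2}(\log(1/p)+\log\log(1/\epsilon)))$ calls. This is optimal up to a constant factor when $p\le 1/\log(1/\epsilon)$. For guarantees in expectation, we prove that the complexity is $\Theta(\epsilon^{-2}\log(1/\epsilon))$. With exact oracles, the method needs $\mathcal O(\epsilon^{-1}\log\log(1/\epsilon))$ calls. None of these results requires strong monotonicity, an error bound, or a constraint qualification.

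## 1 Introduction

Let $\mathcal U^\star$ be the set of saddle points of a smooth convex–concave function $F$ on $\mathcal U=\mathcal X\times\mathcal Y$, and let $H$ be a monotone operator on $\mathcal U$. We consider the selection problem

$$
\text{find } u^\star\in\mathcal U^\star \text{ such that } \langle H(u^\star),u-u^\star\rangle\ge 0\quad\text{for all }u\in\mathcal U^\star. \tag{P}
$$

If $H=\nabla f$ with $f$ convex, then (P) minimizes $f$ over $\mathcal U^\star$. Both $F$ and $H$ are accessed through unbiased first-order oracles with bounded variance. Examples include choosing the equilibrium strategy of a zero-sum game that does best against a given opponent model, computing a minimum-norm saddle point, and computing a variational equilibrium of a game with shared constraints.

The cost of finding *some* saddle point is well understood. Extragradient (EG) reaches primal–dual gap $\epsilon$ with $\mathcal O(\epsilon^{-1})$ exact calls (Korpelevich, 1976; Nemirovski, 2004), or with $\mathcal O(\epsilon^{-2})$ stochastic calls in expectation (Juditsky et al., 2011). Selection is harder because $\mathcal U^\star$ is unknown, has no Slater point, and need not admit a Lagrange multiplier.

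Previous work falls into two families. The first applies an EG-type method to $V+\tau H$, where $V$ is the saddle operator of $F$. Solving this problem to accuracy $\delta$ gives error $\mathcal O(\delta+\tau)$ at the lower level and $\delta/\tau$ at the upper level. One is led to $\tau\approx\epsilon$ and $\delta\approx\epsilon^2$, and hence to $\mathcal O(\epsilon^{-2})$ exact calls (Samadi and Yousefian, 2025; Dvurechensky et al., 2025) or $\mathcal O(\epsilon^{-4})$ stochastic calls (Jalilzadeh et al., 2024; Khalafi and Boob, 2025).

The second family searches over the value of the upper-level objective (Wang et al., 2024; Zhang et al., 2024). It is nearly optimal, but it is designed for two minimization problems with exact oracles. To our knowledge, it was open whether the squaring can be avoided when the lower level is a minimax problem.

Our method resembles the perturbation framework of Zheng, Li and So (2026). They add $\tau u$ to $V$, apply stochastic EG to the perturbed operator, and transfer the resulting estimate back to the original problem. Their aim is last-iterate convergence, and they choose $\tau$ in advance to balance stabilization against bias. We also apply stochastic EG to a perturbed operator, with a general $H$ in place of the identity, but our method differs from EG on $V+\tau H$ in two ways.

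First, we perturb the problem of minimizing the primal–dual gap $\mathcal G$. This improves the upper-level error from $\delta/\tau$ to $(\delta-\mathcal G)/\tau$, so a point with a visible gap does *better* than required at the upper level. Second, we search for the value of $\tau$ at which the gap crosses a fixed multiple of $\delta$, and mix one point from each side of the crossing. The surplus of one point pays for the error of the other, and $\delta\approx\epsilon$ suffices.

Our contributions are as follows.

- We give a method that solves (P) with probability $1-p$ at the cost of one single-level solve of each problem, multiplied by $\mathcal O(\log(1/p)+\log\log(1/\epsilon))$. It uses only operator evaluations and projections.
- We prove matching lower bounds for stochastic oracles. At high confidence, selection has the same order of complexity as finding any saddle point. In expectation, it costs exactly one more logarithmic factor.
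- With exact oracles, we improve $\mathcal O(\epsilon^{-2})$ to $\mathcal O(\epsilon^{-1}\log\log(1/\epsilon))$.
- We obtain the same upper bounds for monotone variational inequalities (VIs) with smooth convex constraints, with no dependence on Lagrange multipliers.

| Method | Lower level | Exact oracle | Stochastic oracle | Extra assumptions |
|---|---|---|---|---|
| Samadi–Yousefian (2025); Dvurechensky et al. (2025) | monotone | $\epsilon^{-2}$ | — | — |
| Jalilzadeh et al. (2024); Khalafi–Boob (2025) | monotone | — | $\epsilon^{-4}$ | — |
| Dvurechensky et al. (2026) | monotone | — | $\epsilon^{-3}$ | finite sum, geometric condition |
| **Theorem 4.1, Corollary 4.2** | convex–concave | $\epsilon^{-1}\log\log\frac1\epsilon$ | $\epsilon^{-2}\log\frac1\epsilon$ | — |
| **Theorem 4.4 (lower bound)** | convex–concave | — | $\epsilon^{-2}\log\frac1\epsilon$ | — |

*Table 1: Oracle calls for accuracy $\epsilon$ at both levels, in expectation for stochastic oracles. The earlier methods allow any monotone lower level. Their bounds are also the best we know of for general convex–concave lower levels.*

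**Notation.** All norms are Euclidean. We write $\operatorname{proj}_{\mathcal Z}$ for the projection onto a closed convex set $\mathcal Z$, and $[\cdot]_+$ for the positive part. In statements that display the problem parameters, $\mathcal O(\cdot)$ hides only absolute constants.

**Organization.** Section 2 gives the assumptions and the accuracy measures. Section 3 describes the method. Section 4 states the results, and Section 5 proves them. Section 6 concludes. The appendices contain further related work and auxiliary lemmas.

## 2 Preliminaries

### 2.1 Problem Setup

Write $u=(x,y)$ and $V(u)=(V_x(u),V_y(u)):=(\nabla_xF(u),-\nabla_yF(u))$.

**Assumption 2.1 (Lower level).** The sets $\mathcal X$ and $\mathcal Y$ are nonempty, compact and convex, and $\operatorname{diam}(\mathcal U)\le D$. The function $F$ is continuously differentiable, convex in $x$ and concave in $y$. The operator $V$ is $L$-Lipschitz on $\mathcal U$, where $L>0$.

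**Assumption 2.2 (Upper level).** The operator $H=(H_x,H_y)$ is monotone and $L_H$-Lipschitz on $\mathcal U$, and $\|H(u)\|\le G$ for all $u\in\mathcal U$.

**Assumption 2.3 (Bounded variance).** An oracle call at $u\in\mathcal U$ returns an estimate of $V(u)$ or of $H(u)$, as requested. Conditionally on the past, the estimate is unbiased, and its mean squared error is at most $\sigma^2$ or $\sigma_H^2$, respectively.

Under Assumption 2.1, the set $\mathcal U^\star$ is nonempty, compact and convex. The constants above are known to the algorithm.

### 2.2 Accuracy Measures

For $u=(x,y)$ and $u'=(x',y')$, define

$$
\Phi(u,u'):=F(x,y')-F(x',y),\qquad \mathcal G(u):=\max_{u'\in\mathcal U}\Phi(u,u').
$$

The function $\Phi$ is convex in $u$ and concave in $u'$. The primal–dual gap $\mathcal G$ is convex and nonnegative, and it vanishes exactly on $\mathcal U^\star$. It dominates the dual gap $\max_{v\in\mathcal U}\langle V(v),u-v\rangle$ used in the work on monotone lower levels.

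For the upper level, let $Q(u,v):=\langle H(v),u-v\rangle$. If $H=\nabla f$, one may instead take $Q(u,v):=f(u)-f(v)$. Our method is the same for both choices. The analysis uses only that

$$
Q(\cdot,v)\text{ is convex},\qquad Q(u,v)\le\langle H(u),u-v\rangle,\qquad |Q(u,v)|\le G\|u-v\|. \tag{1}
$$

**Definition 2.4.** The *selection gap* is $\mathcal S(u):=\max_{v\in\mathcal U^\star}Q(u,v)$. A point $u\in\mathcal U$ is an *$(\epsilon_1,\epsilon_2)$-solution* if $\mathcal G(u)\le\epsilon_1$ and $\mathcal S(u)\le\epsilon_2$.

The function $\mathcal S$ is convex, and the $(0,0)$-solutions are exactly the solutions of (P). With the second choice of $Q$, we have $\mathcal S(u)=f(u)-\min_{\mathcal U^\star}f$.

**Remark 2.5.** The selection gap can be negative outside $\mathcal U^\star$, and the one-sided criterion above is the standard one. A two-sided guarantee needs further assumptions, even for minimization (Zhang et al., 2024). For instance, suppose that $\mathcal G(u)\ge\kappa\operatorname{dist}(u,\mathcal U^\star)^\rho$ on $\mathcal U$. Then (1) shows that every $(\epsilon_1,\epsilon_2)$-solution also satisfies $\mathcal S(u)\ge-G(\epsilon_1/\kappa)^{1/\rho}$.

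## 3 Perturbed Stochastic EG with an Adaptive Level

We work with the doubled variable $z=(u,u')\in\mathcal Z:=\mathcal U\times\mathcal U$ and perturb only its first half:

$$
W_\tau(z):=\begin{pmatrix}\nabla_u\Phi(u,u')+\tau H(u)\\ -\nabla_{u'}\Phi(u,u')\end{pmatrix}
=\begin{pmatrix}V_x(x,y')+\tau H_x(x,y)\\ V_y(x',y)+\tau H_y(x,y)\\ V_x(x',y)\\ V_y(x,y')\end{pmatrix}. \tag{2}
$$

Thus the perturbed player $x$ faces an unperturbed opponent $y'$, and the perturbed player $y$ faces an unperturbed opponent $x'$. An unbiased estimate of $W_\tau(z)$ takes three oracle calls.

Fix $\epsilon_1>0$ and $0<\epsilon_2\le GD/2$, and set

$$
\delta:=\frac{\epsilon_1}{142},\qquad \tau_0:=\frac{64\delta}{\epsilon_2},\qquad \tau(\ell):=2^{-\ell}\tau_0,\qquad J:=\log_2\frac{GD}{\epsilon_2}.
$$

We call the real number $\ell$ a *level*. For $0<\tau\le\tau_0$, the operator $W_\tau$ is $M$-Lipschitz, its estimate has mean squared error at most $\nu^2$, and $\operatorname{diam}(\mathcal Z)\le\Delta$, where

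$$
M:=L+\tau_0L_H,\qquad \nu^2:=2\sigma^2+\tau_0^2\sigma_H^2,\qquad \Delta:=2D.
$$

Algorithm 1 runs stochastic EG on $W_\tau$ and then estimates the gap of its output. The oracle responses are clipped so that bounded variance suffices for a high-probability guarantee.

> **Algorithm 1: $\mathrm{Epoch}(\tau,q)$**, for $\tau\in(0,\tau_0]$ and $q\in(0,1)$.
>
> Let $k=\ln(3/q)$, let $K$ be the smallest odd integer with $K\ge 8k$, and let
> $$r=M\Delta+6\nu+\frac{32\Delta\nu^2}{\delta},\quad \eta=\frac{\Delta}{2r},\quad n=\Big\lceil\frac{56\Delta rk}{\delta}\Big\rceil,\quad m=\Big\lceil\frac{2LD^2}{\delta}+\frac{64\sigma^2D^2}{\delta^2}\Big\rceil.$$
>
> 1. Fix $z_0\in\mathcal Z$ and draw $K$ estimates of $W_\tau(z_0)$. Let $\omega$ be one that lies within distance $4\nu$ of more than $K/2$ of them. If there is none, take the first.
> 2. For $t=0,\dots,n-1$, compute
> $$z_{t+\frac12}=\operatorname{proj}_{\mathcal Z}(z_t-\eta\widetilde W_t),\qquad z_{t+1}=\operatorname{proj}_{\mathcal Z}(z_t-\eta\widetilde W_{t+\frac12}).$$
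> Here $\widetilde W_j$ is a fresh estimate of $W_\tau(z_j)$, projected onto the ball of radius $2r$ around $\omega$.
> 3. Let $(\bar u,\bar u')=\frac1n\sum_{t}z_{t+1/2}$, and put $A=(\bar x,\bar y')$ and $B=(\bar x',\bar y)$.
> 4. Using fresh estimates $\widehat{\nabla F}=(\widehat V_x,-\widehat V_y)$, compute $K$ copies of
> $$\frac1m\sum_{i=1}^m\Big\langle\widehat{\nabla F}\big(B+\tfrac im(A-B)\big),A-B\Big\rangle.$$
> Let $\hat g$ be their median. Return $(\bar u,\hat g)$.

Algorithm 2 uses cheap epochs to locate the level at which the gap crosses $71\delta$. It then runs at most two epochs with high confidence.

> **Algorithm 2: Adaptive perturbation**, for $p\in(0,1/2]$.
>
> Let $T$ be the smallest odd integer with $T\ge16\log_2(3(J+2)/p)$. Let $\pi_1$ be the uniform density on $[-1,J+1]$.
>
> *Search.* For $t=1,\dots,T$:
> 1. Let $\ell_t$ be the median of $\pi_t$.
> 2. Set $s_t=+1$ if $\ell_t<0$, and $s_t=-1$ if $\ell_t>J$. Otherwise run $\mathrm{Epoch}(\tau(\ell_t),1/100)$, and set $s_t=+1$ if $\hat g>71\delta$ and $s_t=-1$ if not.
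> 3. Set $\pi_{t+1}(\ell)=\pi_t(\ell)\big(1+\tfrac13s_t\operatorname{sign}(\ell-\ell_t)\big)$.
>
> *Mix.* Let $\hat\ell$ be the median of $\ell_1,\dots,\ell_T$.
>
> 4. Compute $(u_+,\hat g_+)=\mathrm{Epoch}(\tau(\hat\ell+3),p/3)$. If $\hat\ell<3$, return $\hat u=u_+$.
> 5. Compute $(u_-,\hat g_-)=\mathrm{Epoch}(\tau(\hat\ell-3),p/3)$. Return
> $$\hat u=\lambda u_-+(1-\lambda)u_+,\qquad\text{where }\lambda=\frac{66\delta}{\max\{\hat g_-,66\delta\}}.$$

Since $\ell_t$ is the median of $\pi_t$, each $\pi_t$ is a positive, piecewise constant probability density. The output always lies in $\mathcal U$.

**Remark 3.1 (Connection to iterative regularization).** The analysis of EG on $V+\tau H$ bounds averages of $\langle V(u),u-v\rangle+\tau\langle H(u),u-v\rangle$ for $v\in\mathcal U^\star$. The first term is nonnegative, but it can vanish far from $\mathcal U^\star$. For $F(x,y)=xy$ on $[-1,1]^2$, it is identically zero. A large gap therefore gives no benefit at the upper level in that analysis. With the operator (2), the gap itself takes the place of this term; see Lemma 5.2(i).

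## 4 Main Results

Let

$$
N_0:=1+\frac{LD^2}{\epsilon_1}+\frac{\sigma^2D^2}{\epsilon_1^2}+\frac{L_HD^2}{\epsilon_2}+\frac{\sigma_H^2D^2}{\epsilon_2^2}.
$$

This is the cost of using stochastic EG to solve the two single-level problems separately over $\mathcal U$, in expectation.

### 4.1 Upper Bounds

**Theorem 4.1.** *Suppose that Assumptions 2.1–2.3 hold. Let $\epsilon_1>0$, $0<\epsilon_2\le GD/2$ and $0<p\le1/2$. Then Algorithm 2 makes at most*

$$
\mathcal O\Big(N_0\Big[\log\frac1p+\log\Big(2+\log\frac{GD}{\epsilon_2}\Big)\Big]\Big)
$$

*oracle calls, and it returns an $(\epsilon_1,\epsilon_2)$-solution with probability at least $1-p$. If $\sigma=\sigma_H=0$, then the algorithm is deterministic and always returns such a solution, so one may take $p=1/2$.*

The next bound controls the positive part of the selection gap. It therefore does not rely on cancellation between good and bad outcomes.

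**Corollary 4.2 (Guarantee in expectation).** *In the setting of Theorem 4.1, let $\Gamma>0$ be a known upper bound on $\mathcal G$ over $\mathcal U$. Then $\mathcal O\big(N_0\log(\Gamma/\epsilon_1+GD/\epsilon_2)\big)$ calls suffice to obtain*

$$
\mathbb E[\mathcal G(\hat u)]\le\epsilon_1\qquad\text{and}\qquad\mathbb E\big[[\mathcal S(\hat u)]_+\big]\le\epsilon_2 .
$$

Explicit constraints are a special case of (P).

**Corollary 4.3 (Constraints without multipliers).** *Let $c:\mathcal X\to\mathbb R^d$ have convex components, and suppose that $\mathcal C=\{x\in\mathcal X:c(x)\le0\}$ is nonempty. Let $H_0$ be a monotone operator on $\mathcal X$, and put*

$$
\mathcal Y=\{y\ge0:\|y\|\le1\},\qquad F(x,y)=\langle y,c(x)\rangle,\qquad H(x,y)=(H_0(x),0).
$$

*If these data satisfy the hypotheses of Theorem 4.1, then with probability at least $1-p$ the output $\hat u=(\hat x,\hat y)$ satisfies*

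$$
\|[c(\hat x)]_+\|\le\epsilon_1\qquad\text{and}\qquad\max_{v\in\mathcal C}\langle H_0(v),\hat x-v\rangle\le\epsilon_2 .
$$

### 4.2 Lower Bounds

**Theorem 4.4.** *Let $\epsilon_1>0$ and $0<\epsilon_2\le GD/16$. Consider a possibly randomized algorithm that makes at most $N$ oracle calls.*

*(i) If it returns an $(\epsilon_1,\epsilon_2)$-solution with probability at least $1-p$ on every instance satisfying Assumptions 2.1–2.3, where $0<p\le1/8$, then*

$$
N\ge\frac1{64}\max\Big\{\frac{\sigma^2D^2}{\epsilon_1^2},\frac{\sigma_H^2D^2}{\epsilon_2^2}\Big\}\ln\frac1{4p}.
$$

*(ii) If it guarantees $\mathbb E[\mathcal G(\hat u)]\le\epsilon_1$ and $\mathbb E[\mathcal S(\hat u)]\le\epsilon_2$ on every such instance, then*

$$
N\ge\frac{\sigma^2D^2}{16\epsilon_1^2}\ln\frac{GD}{8\epsilon_2}.
$$

*Both bounds hold already for one-dimensional linear instances with Gaussian noise and $\max_{\mathcal U}\mathcal G\le4\epsilon_1$.*

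**Remark 4.5.** (i) Suppose that the noise terms dominate $N_0$ and that $p\le\min\{1/8,1/J\}$. Then Theorems 4.1 and 4.4(i) agree up to an absolute constant. The proof of the first term in Theorem 4.4(i) uses $H=0$, so that term is needed merely to find a saddle point.

(ii) Fix the problem parameters with $\sigma>0$, and let $\epsilon_1=\epsilon_2=\epsilon\to0$. Corollary 4.2 and Theorem 4.4(ii) show that the complexity in expectation is $\Theta(\epsilon^{-2}\log(1/\epsilon))$. The single-level complexity in expectation is $\Theta(\epsilon^{-2})$.

(iii) With exact oracles, deterministic first-order methods need $\Omega(LD^2/\epsilon_1)$ calls in high dimension even when $H=0$ (Ouyang and Xu, 2021). In that case our dependence on $\epsilon$ is optimal up to the double logarithm.

## 5 Proof of Main Results

The upper bound is proved in three steps. Section 5.1 identifies an inequality satisfied by approximate solutions of the perturbed problem and derives its consequences for (P). Section 5.2 shows that an epoch produces such a point, together with an estimate of its gap. Section 5.3 analyzes the search. These steps are combined in Section 5.4, and Section 5.5 proves the lower bounds.

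### 5.1 From the Perturbed Problem to the Two Gaps

**Definition 5.1.** A point $\bar u$ is *$\tau$-certified* if it is the average of finitely many points $u_1,\dots,u_n\in\mathcal U$ such that

$$
\mathcal G(\bar u)-\mathcal G(v)+\tau h(v)\le\delta\quad\text{for all }v\in\mathcal U,\qquad\text{where }h(v):=\frac1n\sum_{i=1}^n\langle H(u_i),u_i-v\rangle. \tag{3}
$$

**Lemma 5.2 (Properties of certified points).** *Let $\bar u$ be $\tau$-certified, with $\tau>0$. Then:*

*(i) $\tau\,\mathcal S(\bar u)\le\delta-\mathcal G(\bar u)$;*

*(ii) $\mathcal G(\bar u)\le\delta+\tau GD$;*

*(iii) if $\bar w$ is $\tau'$-certified with $0<\tau'\le\tau/2$, then $\mathcal G(\bar w)\le\mathcal G(\bar u)+3\delta$.*

*Proof.* By (1), we have $h(v)\ge\frac1n\sum_iQ(u_i,v)\ge Q(\bar u,v)\ge-GD$. Taking $v\in\mathcal U^\star$ in (3), so that $\mathcal G(v)=0$, gives (i) and (ii).

For (iii), let $w_1,\dots,w_{n'}$ be the points that certify $\bar w$, and let $h'$ be the corresponding function. Monotonicity of $H$ gives

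$$
h(\bar w)+h'(\bar u)=\frac1{nn'}\sum_{i,j}\langle H(u_i)-H(w_j),u_i-w_j\rangle\ge0 .
$$

Put $\gamma=\mathcal G(\bar w)-\mathcal G(\bar u)$. Applying (3) to each point, with the other as $v$, yields $h(\bar w)\le(\delta+\gamma)/\tau$ and $h'(\bar u)\le(\delta-\gamma)/\tau'$. Adding these bounds gives

$$
\gamma\le\delta\,\frac{\tau+\tau'}{\tau-\tau'}\le3\delta. \qquad\square
$$

Part (iii) says that the gap is nearly monotone along the perturbation path, even though the perturbed problems may have many solutions. This allows us to search with one set of epochs and build the output from another.

### 5.2 Analysis of an Epoch

We call an epoch *successful* if $\bar u$ is $\tau$-certified and $|\hat g-\mathcal G(\bar u)|\le\delta$.

**Lemma 5.3.** *For every $\tau\in(0,\tau_0]$, $\mathrm{Epoch}(\tau,q)$ makes $\mathcal O(N_0\ln(3/q))$ oracle calls. Conditionally on the past, it is successful with probability at least $1-q$. If $\sigma=\sigma_H=0$, it is always successful.*

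*Proof.* The number of calls is $3K+6n+Km=\mathcal O\big(k(1+MD^2/\delta+\nu^2D^2/\delta^2)\big)$. This is $\mathcal O(kN_0)$ because $\delta=\epsilon_1/142$ and $\tau_0/\delta=64/\epsilon_2$. Write $W=W_\tau$, and note that $k\ge1$ and $e^{-K/8}\le e^{-k}=q/3$.

*Step 1: the clipped oracle.* By Chebyshev's inequality, each of the $K$ initial estimates lies within $2\nu$ of $W(z_0)$ with conditional probability at least $3/4$. By Lemma B.2, more than half of them do so, except with probability $q/3$.

On this event, a valid $\omega$ exists. Every valid $\omega$ is within $4\nu$ of one of these accurate estimates, and hence within $6\nu$ of $W(z_0)$. It follows that $\|W(z)-\omega\|\le r$ for all $z\in\mathcal Z$. We condition on such an $\omega$.

Let $\zeta_j$ be the error of the estimate of $W(z_j)$ before clipping, and let $\xi_j=\widetilde W_j-W(z_j)$. Since $W(z_j)$ lies in the clipping ball and projection is nonexpansive, we have $\|\xi_j\|\le\|\zeta_j\|$. Clipping is inactive when $\|\zeta_j\|\le r$, and it never moves the estimate by more than $\|\zeta_j\|$. Therefore $\|\xi_j-\zeta_j\|\le\|\zeta_j\|^2/r$. Writing $\mathbb E_j$ for the expectation given everything before this estimate, we obtain

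$$
\|\xi_j\|\le3r,\qquad \mathbb E_j\|\xi_j\|^2\le\nu^2,\qquad \|\mathbb E_j\xi_j\|\le\nu^2/r. \tag{4}
$$

*Step 2: the regret of EG.* Define

$$
R:=\max_{z\in\mathcal Z}\frac1n\sum_{t=0}^{n-1}\langle W(z_{t+\frac12}),z_{t+\frac12}-z\rangle.
$$

We have

$$
\|\widetilde W_{t+\frac12}-\widetilde W_t\|^2\le3M^2\|z_{t+\frac12}-z_t\|^2+3\|\xi_t\|^2+3\|\xi_{t+\frac12}\|^2,
$$

and $3\eta^2M^2\le1$ because $r\ge M\Delta$. Summing the inequality of Lemma B.1 over $t$ gives, for every $z\in\mathcal Z$,

$$
\sum_t\langle\widetilde W_{t+\frac12},z_{t+\frac12}-z\rangle\le\frac{\Delta^2}{2\eta}+\frac{3\eta}2\sum_t\big(\|\xi_t\|^2+\|\xi_{t+\frac12}\|^2\big). \tag{5}
$$

Introduce the auxiliary sequence $\tilde z_0=z_0$, $\tilde z_{t+1}=\operatorname{proj}_{\mathcal Z}(\tilde z_t+\eta\xi_{t+1/2})$. Expanding $\|\tilde z_{t+1}-z\|^2$ and summing gives

$$
\sum_t\langle\xi_{t+\frac12},z-\tilde z_t\rangle\le\frac{\Delta^2}{2\eta}+\frac\eta2\sum_t\|\xi_{t+\frac12}\|^2. \tag{6}
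$$

Add (5) and (6), and use $W(z_{t+1/2})=\widetilde W_{t+1/2}-\xi_{t+1/2}$ and $2\eta=\Delta/r$. This yields

$$
nR\le2\Delta r+\sum_t\big(X_t+X_{t+\frac12}\big),
$$

where

$$
X_t:=\frac\Delta r\|\xi_t\|^2,\qquad X_{t+\frac12}:=\frac\Delta r\|\xi_{t+\frac12}\|^2+\langle\xi_{t+\frac12},\tilde z_t-z_{t+\frac12}\rangle .
$$

Both $\tilde z_t$ and $z_{t+1/2}$ are determined before $\xi_{t+1/2}$ is drawn. By (4), each of these $2n$ variables satisfies

$$
|X_j|\le4\Delta\|\xi_j\|\le12\Delta r,\qquad \mathbb E_jX_j\le\frac{2\Delta\nu^2}r,\qquad \mathbb E_jX_j^2\le16\Delta^2\nu^2 .
$$

Apply Lemma B.3 with $C=12\Delta r$ and $\mu=\nu^2/(3r^2)$. Except with probability $q/3$,

$$
R\le\frac{2\Delta r+12\Delta rk}{n}+\frac{8\Delta\nu^2}{r}\le\frac\delta4+\frac\delta4=\frac\delta2 .
$$

*Step 3: the certificate.* Write the points $z_{t+1/2}$ as $(u_i,u_i')$, $i=1,\dots,n$, and define $h$ as in (3). For $v,v'\in\mathcal U$, convexity and concavity of $\Phi$ give

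$$
\langle\nabla_u\Phi(u_i,u_i'),u_i-v\rangle-\langle\nabla_{u'}\Phi(u_i,u_i'),u_i'-v'\rangle\ge\Phi(u_i,v')-\Phi(v,u_i').
$$

Average over $i$, apply Jensen's inequality, and maximize over $v'$. We obtain

$$
\mathcal G(\bar u)-\Phi(v,\bar u')+\tau h(v)\le R\qquad\text{for all }v\in\mathcal U. \tag{7}
$$

Since $\Phi(v,\bar u')\le\mathcal G(v)$, the point $\bar u$ is $\tau$-certified. Moreover, monotonicity gives $h(\bar u)\ge\frac1n\sum_i\langle H(\bar u),u_i-\bar u\rangle=0$. Taking $v=\bar u$ in (7) therefore shows that

$$
0\le\mathcal G(\bar u)-\Phi(\bar u,\bar u')\le\delta/2. \tag{8}
$$

*Step 4: the gap estimate.* We have

$$
\Phi(\bar u,\bar u')=F(A)-F(B)=\int_0^1\langle\nabla F(B+t(A-B)),A-B\rangle\,dt.
$$

The integrand is $LD^2$-Lipschitz, so its $m$-point Riemann sum has error at most $LD^2/(2m)\le\delta/4$. The noise in each computed copy has variance at most $\sigma^2D^2/m\le\delta^2/64$. Each copy is therefore within $\delta/2$ of $\Phi(\bar u,\bar u')$ with conditional probability at least $3/4$. By Lemma B.2, so is the median $\hat g$, except with probability $q/3$. Together with (8), this gives $|\hat g-\mathcal G(\bar u)|\le\delta$.

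The three exceptional events have total probability at most $q$. None of them can occur when the oracles are exact. $\square$

### 5.3 Analysis of the Search

Define the deterministic sets

$$
\begin{aligned}
\mathcal A&:=\{\ell\in[0,J]:\text{some }\tau(\ell)\text{-certified point has gap at most }72\delta\},\\
\mathcal B&:=\{0\}\cup\{\ell\in[0,J]:\text{some }\tau(\ell)\text{-certified point has gap at least }70\delta\},
\end{aligned}
$$

and put $a=\inf\mathcal A$ and $b=\sup\mathcal B$.

By Lemma 5.3, certified points exist at every level in $[0,J]$, so $\mathcal A\cup\mathcal B=[0,J]$. Since $\tau(J)GD=64\delta$, Lemma 5.2(ii) gives $J\in\mathcal A$. Hence $0\le a\le b\le J$: if $b<a$, a level strictly between them would belong to neither set.

**Lemma 5.4.** *With probability at least $1-p/3$, we have $\hat\ell\in[a-1,b+1]$. With exact oracles, this always holds.*

*Proof.* Call round $t$ *wrong* if $\ell_t<a$ and $s_t=-1$, or if $\ell_t>b$ and $s_t=+1$. A round with $\ell_t\notin[0,J]$ is never wrong.

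Suppose that $\ell_t\in[0,J]$ and that the epoch is successful. If $\ell_t<a$, its output has gap greater than $72\delta$, so $\hat g>71\delta$. If $\ell_t>b$, its output has gap less than $70\delta$, so $\hat g<71\delta$. In neither case is the round wrong. Each round is therefore wrong with conditional probability at most $1/100$.

Let $T_{\rm err}$ be the number of wrong rounds. Lemma B.3 with $C=1$, $\mu=0.02$ and $k=0.08T$ gives

$$
\mathbb P(T_{\rm err}>T/10)\le e^{-0.08T}\le p/3 .
$$

With exact oracles, $T_{\rm err}=0$. Assume from now on that $T_{\rm err}\le T/10$.

The density $\pi_{T+1}$ has total mass one. Hence there are points $\alpha\in(a-1,a)$ and $\beta\in(b,b+1)$, different from every $\ell_t$, at which $\pi_{T+1}\le1$. Since $\pi_1=1/(J+2)$, it follows that

$$
\prod_{t=1}^T\rho_t\le(J+2)^2,\qquad \rho_t:=\big(1+\tfrac13s_t\operatorname{sign}(\alpha-\ell_t)\big)\big(1+\tfrac13s_t\operatorname{sign}(\beta-\ell_t)\big).
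$$

If $\ell_t\in(\alpha,\beta)$, then $\rho_t=8/9$. Otherwise $\ell_t\notin[a,b]$, and $\rho_t$ equals $4/9$ if the round is wrong and $16/9$ if it is not. Let $T_{\rm out}$ count the rounds with $\ell_t\notin(\alpha,\beta)$. Then

$$
(8/9)^T\,2^{T_{\rm out}-2T_{\rm err}}\le(J+2)^2.
$$

Taking logarithms and using $T\ge16\log_2(J+2)$ gives

$$
T_{\rm out}\le2T_{\rm err}+T\log_2\tfrac98+2\log_2(J+2)\le(0.2+0.17+0.125)\,T<T/2 .
$$

More than half of the levels $\ell_t$ therefore lie in $[a-1,b+1]$, and so does their median. $\square$

### 5.4 Proofs of Theorem 4.1 and Its Corollaries

*Proof of Theorem 4.1.* By Lemma 5.3, the search makes $\mathcal O(TN_0)$ calls and the final epochs make $\mathcal O(N_0\ln(9/p))$ calls. This gives the stated count.

With probability at least $1-p$, we have $\hat\ell\in[a-1,b+1]$ and the final epochs are successful. With exact oracles this always holds. We work on this event.

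There is a level $\ell\in\mathcal A$ with $\ell\le a+1\le\hat\ell+2$. Then $\tau(\hat\ell+3)\le\tau(\ell)/2$, and Lemma 5.2(iii) gives

$$
\mathcal G(u_+)\le75\delta. \tag{9}
$$

*Case 1: $\hat\ell<3$.* The output is $u_+$, and (9) gives $\mathcal G(u_+)\le\epsilon_1$. Lemma 5.2(i) gives

$$
\mathcal S(u_+)\le\frac{\delta}{\tau(\hat\ell+3)}\le\frac{64\delta}{\tau_0}=\epsilon_2 .
$$

*Case 2: $\hat\ell\ge3$.* Now $b\ge2$, so there is a nonzero level $\ell\in\mathcal B$ with $\ell\ge b-1\ge\hat\ell-2$. Put $\tau_-=\tau(\hat\ell-3)$, so that $\tau(\ell)\le\tau_-/2$. Lemma 5.2(iii) gives $70\delta\le\mathcal G(u_-)+3\delta$, and hence $\hat g_-\ge66\delta$. Thus $\lambda\hat g_-=66\delta$ with $\lambda\le1$, and

$$
65\delta\le\lambda\,\mathcal G(u_-)\le67\delta. \tag{10}
$$

By convexity of $\mathcal G$, (9) and (10),

$$
\mathcal G(\hat u)\le67\delta+75\delta=\epsilon_1 .
$$

Finally, $\tau(\hat\ell+3)=\tau_-/64$. Convexity of $\mathcal S$, Lemma 5.2(i) and (10) give

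$$
\mathcal S(\hat u)\le\frac{\lambda(\delta-\mathcal G(u_-))}{\tau_-}+\frac{64(1-\lambda)\delta}{\tau_-}\le\frac{\delta-65\delta+64\delta}{\tau_-}=0 . \qquad\square
$$

*Proof of Corollary 4.2.* Apply Theorem 4.1 with accuracies $\epsilon_1/2$ and $\epsilon_2/2$ and with

$$
p=\min\Big\{\frac{\epsilon_1}{2\Gamma},\frac{\epsilon_2}{2GD}\Big\}.
$$

On the failure event we still have $\mathcal G(\hat u)\le\Gamma$ and $\mathcal S(\hat u)\le GD$. That event therefore contributes at most $\epsilon_1/2$ and $\epsilon_2/2$ to the two expectations. $\square$

*Proof of Corollary 4.3.* We have $\max_{y'}F(x,y')=\|[c(x)]_+\|$. Since $\mathcal C\ne\emptyset$, we also have $\min_{x'}F(x',y)\le0$. Hence $\mathcal G(x,y)\ge\|[c(x)]_+\|$.

For $v\in\mathcal C$ we have $\mathcal G(v,0)=0$, so $\mathcal C\times\{0\}\subseteq\mathcal U^\star$. Hence $\mathcal S(x,y)\ge\max_{v\in\mathcal C}\langle H_0(v),x-v\rangle$. The claim now follows from Theorem 4.1. $\square$

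### 5.5 Proof of Theorem 4.4

Take $\mathcal X=[0,D]$ and $\mathcal Y=\{0\}$, and let $H=\nabla f$. In every instance below, $F$ and $f$ are linear, so the two choices of $Q$ coincide.

We use pairs of instances, numbered $0$ and $1$, that differ only in the slope of one function. The oracle for that function adds independent $\mathcal N(0,\varsigma^2)$ noise to the slope, and the other oracle is exact. We may assume $\varsigma>0$, since the corresponding bound is otherwise trivial.

Let $\theta$ be the difference of the slopes, let $P_0$ and $P_1$ be the laws of the full interaction, and let $E=\{\hat x\le D/2\}$. The chain rule for relative entropy and the data-processing inequality give

$$
\frac{N\theta^2}{2\varsigma^2}\ge\mathrm{KL}(P_1\,\|\,P_0)\ge P_1(E)\ln\frac1{P_0(E)}-\ln2 .
$$

Consequently,

$$
P_1(E)\ge\tfrac12\ \text{ and }\ P_0(E)\le p'\quad\Longrightarrow\quad N\ge\frac{\varsigma^2}{\theta^2}\ln\frac1{4p'}. \tag{11}
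$$

*(i)* Let $f=0$ and $\varsigma=\sigma$. Take $F(x)=4\epsilon_1x/D$ in instance 1 and $F(x)=-4\epsilon_1x/D$ in instance 0. A solution must satisfy $\hat x\le D/4$ in instance 1 and $\hat x\ge3D/4$ in instance 0. Apply (11) with $\theta=8\epsilon_1/D$ and $p'=p$ to obtain the first term.

For the second term, let $F=0$, $f(x)=\pm4\epsilon_2x/D$ and $\varsigma=\sigma_H$, and argue in the same way. These slopes are admissible because $4\epsilon_2/D\le G$.

*(ii)* Let $f(x)=-Gx$ and $\varsigma=\sigma$. In instance 0, take $F=0$. Then $\mathcal U^\star=\mathcal U$ and $\mathcal S(x)=G(D-x)\ge0$, so Markov's inequality gives $P_0(E)\le2\epsilon_2/(GD)$.

In instance 1, take $F(x)=4\epsilon_1x/D$. Then $\mathcal G(x)=4\epsilon_1x/D$, so $\mathbb E[\hat x]\le D/4$ and $P_1(E)\ge1/2$. Apply (11) with $\theta=4\epsilon_1/D$ and $p'=2\epsilon_2/(GD)$. $\square$

## 6 Conclusion

Selecting a saddle point of a smooth convex–concave function does not require squaring the cost of finding one. Under a bounded-variance oracle, the complexity is $\Theta(\epsilon^{-2}\log(1/p))$ at confidence $1-p$ when $p\le1/\log(1/\epsilon)$, and $\Theta(\epsilon^{-2}\log(1/\epsilon))$ in expectation. With exact oracles, it is $\mathcal O(\epsilon^{-1}\log\log(1/\epsilon))$.

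The results have three limitations. First, we do not determine whether the double logarithm is needed for exact oracles or for constant $p$. Second, the output is a mixture of averaged iterates, and we give no last-iterate guarantee of the kind proved by Zheng, Li and So (2026). Third, the operator (2) relies on the convex–concave structure, so our upper bounds make no claim about general monotone lower levels.

## Appendix A: Related Work

**Iterative regularization.** With $\tau_t\asymp t^{-b}$ and exact oracles, Samadi and Yousefian (2025) and Dvurechensky et al. (2025) obtain rates $t^{-b}$ and $t^{-(1-b)}$ at the two levels. They obtain faster rates under additional structure, such as strong monotonicity of $H$. Boţ et al. (2026a,b) study regularized extragradient and accelerated diagonal schemes with exact evaluations. For finite sums, Dvurechensky et al. (2026) use variance reduction and a geometric condition on the solution set to obtain rates $t^{-b}$ and $t^{-(1-2b)}$.

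**Minimax lower levels and explicit constraints.** The function $\Phi$ is the function of Nikaidô and Isoda (1955). Shen et al. (2026) use a lifted penalty formulation for bilevel problems with a minimax lower level, and find approximate KKT points in $\widetilde{\mathcal O}(\epsilon^{-4})$ calls. Abe et al. (2025) perturb only one player in order to obtain last-iterate convergence in bilinear games. For VIs with function constraints, Boob et al. (2023) give primal–dual methods whose bounds depend on an optimal multiplier, whereas Corollary 4.3 does not require one to exist.

**Sources of the techniques.** Bisecting on a multiplier and mixing two neighboring solutions is a classical device in Lagrangian relaxation. The search rule is the probabilistic bisection of Horstein (1963) and Burnashev and Zigangirov (1974). Clipping around a reference vector follows Nazin et al. (2019); see Gorbunov et al. (2022) for clipped EG. The majority rule goes back to Nemirovski and Yudin (1983), and the auxiliary sequence in (6) is used by Juditsky et al. (2011). The lower bounds are two-point testing arguments.

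What is new here is the use of the certificate (3) for selection. Its consequences in Lemma 5.2 let us search over a scalar and control the upper level without ever evaluating the selection gap.

## Appendix B: Useful Lemmas

**Lemma B.1 (Hsieh et al., 2019, Lemma A.2).** *Let $\mathcal Z$ be closed and convex, and let $z_i^+=\operatorname{proj}_{\mathcal Z}(z-g_i)$ for $i=1,2$. Then, for every $w\in\mathcal Z$,*

$$
\|z_2^+-w\|^2\le\|z-w\|^2-2\langle g_2,z_1^+-w\rangle+\|g_2-g_1\|^2-\|z_1^+-z\|^2 .
$$

**Lemma B.2.** *Suppose that each of $K$ events has conditional probability at least $3/4$ given the past. Then more than $K/2$ of them occur with probability at least $1-e^{-K/8}$.*

*Proof.* Apply the Azuma–Hoeffding inequality to the centered indicators, each of which lies in a conditional range of length one. A downward deviation of $K/4$ has probability at most $\exp(-2(K/4)^2/K)=e^{-K/8}$. $\square$

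**Lemma B.3.** *Let $X_1,\dots,X_N$ be adapted to a filtration $(\mathcal F_i)$. Suppose that $|X_i|\le C$ and $\mathbb E[X_i/C+X_i^2/C^2\mid\mathcal F_{i-1}]\le\mu$ for all $i$. Then, for every $k>0$,*

$$
\mathbb P\Big(\sum_{i=1}^NX_i>C(N\mu+k)\Big)\le e^{-k}.
$$

*Proof.* Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathbb E[e^{X_i/C}\mid\mathcal F_{i-1}]\le e^\mu$. Hence $\mathbb E\exp(\sum_iX_i/C)\le e^{N\mu}$, and Markov's inequality gives the claim. $\square$
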